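# A short proof of the hexagon limit shape, with fixed or free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Di Francesco and Reshetikhin on the limiting density of paths across a cut of a randomly tiled hexagon. We expand one rational function in partial fractions and observe that its residues cancel between neighbouring configurations. This forces every configuration of non-negligible probability to satisfy a quadratic equation approximately. The same argument proves their formula for the $q$-weighted half-hexagon with a free boundary. In both cases deviations have probability at most $e^{-ck^2}$, where $k$ is the number of paths.

## 1. Statements

Lozenge tilings of a hexagon with sides $k,n,p$ correspond to families of $k$ non-intersecting paths with steps $(1,0)$ and $(1,1)$. Path $i$, for $0\le i<k$, runs from $(0,i)$ to $(n+p,p+i)$. Choose a family uniformly, let $S$ be the set of heights of the paths at time $\ell$, and let $\mathbb P$ be its law. Write
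$$f_S=\text{the indicator function of }\bigcup_{m\in S}\Big[\frac mk,\frac{m+1}k\Big].$$

A *density* is a measurable function $\mathbb R\to[0,1]$ supported in a fixed, sufficiently large interval. Densities are identified if they agree almost everywhere. We use the metric
$$d(f,g)=\sup_y\Big|\int_{-\infty}^y(f-g)\Big|.$$
By the Arzelà–Ascoli theorem the densities form a compact space. Convergence in $d$ implies convergence of integrals against smooth functions.

Throughout, **$\arccos\kappa$ means $0$ for $\kappa>1$ and $\pi$ for $\kappa<-1$.**

Let $k\to\infty$ with $n/k\to\lambda>0$, $p/k\to\theta>0$ and $\ell/k\to x\in(0,\sigma)$, where $\sigma=\lambda+\theta$. (The cuts $x=0,\sigma$ are trivially fully occupied.) Put
$$B(z)=(1+x-z)(1+\theta-z),\qquad D(z)=z(z+\lambda-x),\qquad R=B+D-1-\sigma .$$
The rescaled cut is $I=\big(\max(0,x-\lambda),\,1+\min(x,\theta)\big)$. Both $B$ and $D$ are positive on $I$.

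**Theorem 1.** *(a) Let $\rho$ vanish outside $I$, and on $I$ let*
$$\rho=\frac1\pi\arccos\frac{R}{2\sqrt{BD}}. \tag{1}$$
*For every $\delta>0$ there is $c>0$ such that $\mathbb P\big(d(f_S,\rho)\ge\delta\big)\le e^{-ck^2}$ for all large $k$.*

*(b) Define*
$$a,b=\bigg(\frac{\sqrt{\lambda(\sigma-x)}\mp\sqrt{x\theta(1+\sigma)}}{\sigma}\bigg)^2,\qquad A_r(z)=\arctan\sqrt{\frac{(b-z)(a-r)}{(z-a)(b-r)}},$$
$$x_2=\frac{\theta}{1+\lambda},\quad x_3=\frac{\lambda}{1+\theta},\quad x_4=\frac{\theta(1+\sigma)}{1+\theta},\quad x_5=\frac{\lambda(1+\sigma)}{1+\lambda}.$$
*Then $(a,b)\subset I$. On the parts of $I$ below $a$ and above $b$, the function $\rho$ takes constant values $\rho_-$ and $\rho_+$:*

- *$\rho_-=0$ if $x\in(x_3,x_5)$, and $\rho_-=1$ if $x\notin[x_3,x_5]$;*
- *$\rho_+=0$ if $x\in(x_2,x_4)$, and $\rho_+=1$ if $x\notin[x_2,x_4]$.*

*In the borderline cases the corresponding part is empty, and we set the constant equal to $1/2$. On $(a,b)$,*
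$$\rho=\rho_++\frac1\pi\Big[\operatorname{sgn}(x_4-x)A_{1+\theta}+\operatorname{sgn}(x-x_2)A_{1+x}+\operatorname{sgn}(x_3-x)A_0+\operatorname{sgn}(x-x_5)A_{x-\lambda}\Big], \tag{2}$$
*where terms with sign $0$ are omitted.*

This contains Theorem 3.1 of [DR], the only result stated there as a theorem. Its four formulas are the sign patterns $(++--)$, $(+-+-)$, $(+++-)$ and $(+---)$ in (2). Our statement makes two corrections. The frozen values printed in the fourth case must be interchanged, and further sign patterns occur when $x>\min(x_4,x_5)$.

The principal free-boundary result of [DR] is Proposition 1.1, and we prove it too. The paths now make $n$ steps and end freely. A rising step from time $s$ to $s+1$ has weight $q^s$, where $q>0$. Let $Z(S)$ be the total weight of the families with endpoint set $S$, and let $\mathbb P_{\rm free}(S)\propto Z(S)$.

**Theorem 2.** *Let $n/k\to\lambda>0$ and $q^k\to e^{-\beta}$, with $\beta\in\mathbb R$. Put*
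$$y(t)=\frac{1-e^{-\beta t}}{1-e^{-\beta(1+\lambda)}},\qquad \gamma=\frac{\sinh(\beta\lambda/2)}{\sinh(\beta(1+\lambda)/2)},$$
*defined by continuity at $\beta=0$. Then the bound of Theorem 1(a) holds for $\mathbb P_{\rm free}$, with*
$$\rho(t)=\frac2\pi\arccos\frac{\gamma}{2\sqrt{y(t)(1-y(t))}},\qquad 0<t<1+\lambda, \tag{3}$$
*and $\rho=0$ elsewhere.*

To compare with [DR], take $\beta>0$ and put $\alpha=\lambda\beta$, $\mu=\beta t$. On its support, (3) then reads
$$\rho=\frac2\pi\arctan\sqrt{\frac{(e^{-\mu}-a')(b'-e^{-\mu})}{(1-a')(1-b')}},$$
$$a',b'=e^{-\frac{\alpha+\beta}2}\Big(\cosh\tfrac{\alpha+\beta}2\mp\sqrt{\sinh\tfrac\beta2\,\sinh\tfrac{2\alpha+\beta}2}\Big).$$
This agrees with the resolvent computed for their Proposition 1.1. In their final formula, written with hyperbolic sines, the prefactor $e^{-\mu}$ should be $e^{-\mu/2}$.

## 2. Earlier proofs, and what is new

The hexagon limit shape is due to Cohn, Larsen and Propp [CLP], who derive a variational problem and verify its solution. Di Francesco and Reshetikhin [DR] assume convergence and solve a singular integral equation separately for each assumed pattern of frozen intervals. Other approaches use asymptotics of Hahn polynomials [J, BKMM], the complex Burgers equation [KO], steepest descent [Pe], Schur generating functions [BuG], or dynamical loop equations [GH].

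The two simplest earlier routes that I know are the following.

1. **The operator method.** Gorin [G], following Borodin and Olshanski, obtains (1) as a local density. He uses the determinantal structure, the difference equation and spectrum of the Hahn polynomials, and convergence of spectral projections under strong resolvent convergence. A variance bound then gives the law of large numbers.

2. **Large deviations followed by Nekrasov's equation.** Borodin, Gorin and Guionnet [BGG] first prove convergence to an equilibrium measure by logarithmic potential theory. They then identify that measure from the fact that the *expectation* of a certain rational function is a polynomial. See [BoGG] for a general theory.

For the free boundary with $q=1$, Panova [Pa] proved convergence using asymptotics of symplectic characters.

**What is new here is the proof.** We use the rational function of route 2, but apply the cancellation of its residues on a level set of the function itself. This shows in a few lines that the function is close to a polynomial with overwhelming probability. Existence of the limit, its formula and concentration follow together, and the potential theory of route 2 disappears. None of the orthogonal polynomials, correlation kernels or operator theory of route 1 is needed, and no frozen pattern is assumed. Apart from first-course analysis, the only outside result used is the Lindström–Gessel–Viennot determinant [GV].

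The bound $e^{-ck^2}$ also makes the uniform free-boundary case a one-line consequence, which a variance bound would not do.

Several ingredients are borrowed. The rational function and the cancellation are due to Nekrasov and his collaborators, in the form given in [BGG]; see [DK] for $q$-lattices. Reading off the density from the limiting equation is standard in that literature. Replacing particles by intervals follows [GH]. Lemma 3 is a variant of Chatterjee's inequality for exchangeable pairs [Ch], and we prove it directly.

The method does not give the local statistics or fluctuations obtained in several of these works. We also do not treat the forbidden-interval variants in [DR, §2].

## 3. Two lemmas

**Lemma 3.** *Let $\mathbb P$ be a probability measure on a finite set, and let $\phi(S,S')$ be complex numbers with*
$$\mathbb P(S)\,\phi(S,S')=-\mathbb P(S')\,\phi(S',S).$$
*Put $X(S)=\sum_{S'}\phi(S,S')$. Let $C,h>0$. Suppose that $\sum_{S'}|\phi(S,S')|\le C$ for all $S$, and that $|X(S)-X(S')|\le h$ whenever $\phi(S,S')\neq0$. If $|X(S_0)|\ge 2t>0$, then*
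$$\mathbb P(S_0)\le \exp\big(-t\lfloor t/h\rfloor/C\big).$$

*Proof.* After multiplying by a constant of modulus one and taking real parts, we may assume that $\phi$ is real and $X(S_0)\ge2t$. Let $F(s)=\mathbb P(X\ge s)$.

For $s\ge t$, sum $\mathbb P(S)\phi(S,S')$ over all pairs with $X(S)\ge s$. The sum is at least $tF(s)$. The terms with $X(S')\ge s$ cancel in pairs, and every other nonzero term has $X(S)<s+h$. Hence
$$tF(s)\le C\big(F(s)-F(s+h)\big),\qquad\text{so}\qquad F(s+h)\le e^{-t/C}F(s).$$
Apply this $\lfloor t/h\rfloor$ times, starting from $s=t$. ∎

For a density $f$, define
$$u_f(z)=\exp\int\frac{f(s)\,ds}{z-s}.$$

**Lemma 4.** *Let $B,D,R$ be real polynomials, and suppose that $Bu_f+D/u_f=R$ in the upper half-plane. Then $f$ is given by (1) almost everywhere on the set where $B>0$ and $D>0$.*

*Proof.* The imaginary part of $\int f(t)(s+i\eta-t)^{-1}dt$ is $-\pi$ times the Poisson integral of $f$. It therefore tends to $-\pi f(s)$ as $\eta\downarrow0$, for almost every $s$. Fix such an $s$ with $B(s),D(s)>0$.

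Since $Bu_f^2-Ru_f+D=0$, the values $u_f(s+i\eta)$ stay bounded. Any limit point $v$ satisfies
$$B(s)v^2-R(s)v+D(s)=0.$$
Thus $v\ne0$, and $v$ has argument $-\pi f(s)$.

If $R^2<4BD$ at $s$, both roots have modulus $\sqrt{D/B}$ and real part $R/(2B)$. So $\cos\pi f(s)=R/(2\sqrt{BD})$. Otherwise both roots are real and have the sign of $R$. Then $f(s)=0$ if $R>0$, and $f(s)=1$ if $R<0$. ∎

## 4. Proof of Theorem 1(a)

Let $B_k,D_k,R_k,I_k$ be $B,D,R,I$ with $(\lambda,\theta,x)$ replaced by $(n/k,p/k,\ell/k)$. Put $y_m=m/k$ and call $[y_m,y_{m+1}]$ *cell $m$*. Then $S$ is a choice of $k$ cells in $\overline{I_k}$. Two such choices are *neighbours* if they have the form
$$S=U\cup\{m-1\},\qquad S'=U\cup\{m\}. \tag{4}$$

**Step 1. Counting.** By Lindström–Gessel–Viennot, the number of ways to reach $S$ at time $\ell$ is $\det\big[\binom{\ell}{m-i}\big]_{0\le i<k,\ m\in S}$. With $N=\ell+k-1$,
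$$\binom{\ell}{m-i}=\frac{\ell!}{m!\,(N-m)!}\prod_{0\le j<i}(m-j)\prod_{0\le j<k-1-i}(N-m-j).$$
The two products form a polynomial of degree $k-1$ in $m$. So the determinant is a constant times $\Delta(S)/\prod_{m\in S}m!\,(N-m)!$, where
$$\Delta(S)=\prod_{m<m'\text{ in }S}(y_{m'}-y_m).$$
Rotating the hexagon by $180^\circ$ gives the number of continuations after time $\ell$. Therefore
$$\mathbb P(S)\propto\frac{\Delta(S)^2}{\prod_{m\in S}m!\,(\ell+k-1-m)!\,(p+k-1-m)!\,(n-\ell+m)!}.$$
For the neighbours (4), this gives
$$\frac{\mathbb P(S')}{\mathbb P(S)}=v^2\,\frac{B_k(y_m)}{D_k(y_m)},\qquad v=\frac{\Delta(S')}{\Delta(S)}=\prod_{j\in U}\frac{y_m-y_j}{y_m-y_{j+1}}>0. \tag{5}$$

**Step 2. Partial fractions.** Put
$$u_S(z)=u_{f_S}(z)=\prod_{j\in S}\frac{z-y_j}{z-y_{j+1}},\qquad Y_S=B_ku_S+\frac{D_k}{u_S}.$$
At infinity $u_S=1+1/z+O(z^{-2})$. We use the identity
$$Bu+\frac Du=B+D+(B-D)(u-1)+D\,\frac{(u-1)^2}{u}. \tag{6}$$
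Since $D$ is monic quadratic and $B-D=-(2+\sigma)z+\text{const}$, the last two terms tend to $-(2+\sigma)$ and $1$. The same computation with $B_k,D_k$ shows that the polynomial part of $Y_S$ is $R_k$, for every $S$.

The poles of $u_S$ are the right ends of the maximal runs of occupied cells, and its zeros are the left ends. All are simple. Moreover $B_k$ vanishes at the right end of $I_k$, and $D_k$ at the left end. So the poles of $Y_S$ are the points of $I_k$ that separate an occupied cell from an empty one. Exchanging those two cells gives a bijection between the poles and the neighbours of $S$.

Let $\phi(S,S')$ be the partial fraction of $Y_S$ at the pole corresponding to $S'$, and let $\phi=0$ for non-neighbours. Then
$$Y_S(z)-R_k(z)=\sum_{S'}\phi(S,S').$$
For the pair (4), the product formula for $u_S$ gives
$$\phi(S,S')=\frac vk\cdot\frac{B_k(y_m)}{z-y_m},\qquad \phi(S',S)=-\frac1{kv}\cdot\frac{D_k(y_m)}{z-y_m}.$$
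By (5), $\mathbb P(S)\phi(S,S')=-\mathbb P(S')\phi(S',S)$.

**Step 3. Concentration.** Fix $z$ with $\operatorname{Im}z>0$. Constants may depend on $z$.

The residues of $u_S$ are positive, because its zeros and poles alternate, and they sum to $1$. Likewise the residues of $1/u_S$ are negative and sum to $-1$. Hence $\sum_{S'}|\phi(S,S')|=O(1)$.

Passing to a neighbour moves mass $1/k$ through a distance $1/k$. This changes the bounded quantity $\int f_S(s)(z-s)^{-1}ds$ by $O(k^{-2})$, so it changes $Y_S(z)$ by $O(k^{-2})$.

Lemma 3 now shows that for each $t>0$ there is $c>0$ such that, for large $k$,
$$|Y_S(z)-R_k(z)|\ge 2t\quad\Longrightarrow\quad \mathbb P(S)\le e^{-ck^2}. \tag{7}$$

**Step 4. The limit.** Suppose that (a) fails for some $\delta$. There are only $2^{O(k)}$ sets $S$. So along a subsequence there are sets $S_k$ with
$$d(f_{S_k},\rho)\ge\delta,\qquad \mathbb P(S_k)=e^{-o(k^2)}.$$
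By compactness we may assume $f_{S_k}\to f$, where $f$ vanishes outside $I$. By (7), $Bu_f+D/u_f=R$ at every point of the upper half-plane. Lemma 4 gives $f=\rho$, a contradiction. ∎

## 5. Proof of Theorem 1(b)

It remains to rewrite (1) in the form used in [DR]. Expanding gives
$$R^2-4BD=\sigma^2z^2-2\big[\lambda(\sigma-x)+x\theta(1+\sigma)\big]z+\big(\lambda-x(1+\theta)\big)^2=\sigma^2(z-a)(z-b). \tag{8}$$
At the four roots $r$ of $BD$,
$$\begin{aligned}R(0)&=(1+\theta)(x-x_3),& R(1+x)&=(1+\lambda)(x-x_2),\\ R(x-\lambda)&=(1+\lambda)(x_5-x),& R(1+\theta)&=(1+\theta)(x_4-x).\end{aligned} \tag{9}$$

The function $\rho$ is continuous on $I$, and (a) gives $\int\rho=1<|I|$. So $\rho$ takes a value in $(0,1)$, and $(a,b)$ meets $I$. By (8), $(a,b)$ contains no root of $BD$. Hence $(a,b)\subset I$.

On each component of $I\setminus[a,b]$ we have $R^2>4BD>0$. There $\rho$ is $0$ or $1$, according to the sign of $R$ at the adjacent end of $I$. Since $x_3<\lambda<x_5$ and $x_2<\theta<x_4$, (9) gives the stated values of $\rho_\pm$.

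If $R$ vanishes at an end of $I$, that end is $a$ or $b$ by (8). It is a simple root of $BD$, so $\rho\to1/2$ there. In all cases, therefore, $\rho(z)\to\rho_+$ as $z\uparrow b$.

On $(a,b)$ put $Q=\sigma\sqrt{(z-a)(b-z)}$. Since $R=2z^2-(\sum r)z+\text{const}$, we have $\sum_r\frac{R(z)-R(r)}{z-r}=2R'(z)$. Differentiating (1) thus gives
$$\pi\rho'=\frac1{2Q}\Big(\sum_r\frac{R(z)}{z-r}-2R'(z)\Big)=\frac1{2Q}\sum_r\frac{R(r)}{z-r}.$$
For $R(r)\neq0$, differentiating $A_r$ and using (8) at $r$ gives
$$A_r'=-\frac{\sigma\sqrt{(a-r)(b-r)}}{2Q\,|z-r|}=-\frac1{2Q}\Big|\frac{R(r)}{z-r}\Big|.$$
By (9), the two sides of (2) have the same derivative. Both tend to $\rho_+$ at $b$, so they are equal. ∎

## 6. Proof of Theorem 2

Let $\mathbb P(S)\propto Z(S)^2$. Since $\sum Z\ge(\sum Z^2)^{1/2}$,
$$\mathbb P_{\rm free}(S)\le\sqrt{\mathbb P(S)}. \tag{10}$$
There are at most $2^{n+k}$ sets $S$, so it suffices to prove the bound for $\mathbb P$.

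For $q=1$, $\mathbb P$ is the law of Theorem 1 with $p=\ell=n$. In that case $R=\lambda^2-2z(1+\lambda-z)$, and (1) becomes (3) by the double-angle formula.

For $q\ne1$ we run the same four steps with cells of unequal length. Put $N=n+k-1$ and
$$y_m=\frac{1-q^m}{1-q^{N+1}},\qquad\text{so that}\qquad y_0=0,\quad y_{N+1}=1,\quad y_{m+1}=qy_m+y_1.$$
Let $g_S$ be the indicator of $\bigcup_{m\in S}[y_m,y_{m+1}]$. Then $u_S=u_{g_S}$ is given by the same product as before. Define $\Delta(S)$ using the new points $y_m$.

**Step 1.** Write $(q)_m=\prod_{j=1}^m(1-q^j)$. The paths from height $i$ to height $m$ have total weight $q^{\binom{m-i}2}\binom n{m-i}_q$. Up to a factor independent of $m$, this equals
$$\frac{q^{\binom m2}}{(q)_m(q)_{N-m}}\prod_{0\le j<i}(q^{-m}-q^{-j})\prod_{0\le j<k-1-i}(1-q^{N-m-j}).$$
The products form a polynomial of degree $k-1$ in $q^{-m}$. The Vandermonde determinant of the numbers $q^{-m}$ is a constant times $\Delta(S)\prod_{m\in S} q^{-(k-1)m}$. Hence
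$$Z(S)\propto\Delta(S)\prod_{m\in S}\frac{q^{m(m-2k+1)/2}}{(q)_m(q)_{N-m}}.$$
For the neighbours (4), put
$$v=\prod_{j\in U}\frac{y_m-y_j}{y_m-y_{j+1}}=q^{1-k}\,\frac{\Delta(S')}{\Delta(S)}.$$
Then
$$\frac{\mathbb P(S')}{\mathbb P(S)}=\Big(\frac{v\,(1-y_m)}{q\,y_m}\Big)^2. \tag{11}$$

**Step 2.** Let $Y_S=(1-z)^2u_S+qz^2/u_S$. Its poles again correspond to the neighbours of $S$. With $\varepsilon=y_m-y_{m-1}$, the partial fractions are
$$\phi(S,S')=\varepsilon v\cdot\frac{(1-y_m)^2}{z-y_m},\qquad \phi(S',S)=-\frac{q\varepsilon}v\cdot\frac{qy_m^2}{z-y_m}.$$
By (11), they have the antisymmetry required in Lemma 3.

At infinity $u_S=1+M/z+M'/z^2+\cdots$, where $M=\int g_S$ and $M'=M^2/2+\int s\,g_S(s)\,ds$. By (6), the polynomial part of $Y_S$ is
$$R_S=(1-z)^2+qz^2-2M+qM^2+(1-q)(Mz+M').$$

**Step 3.** Fix $z$ in the upper half-plane. The residues of $u_S$ and of $-1/u_S$ are positive, and in each case they sum to $M\le1$. So $\sum_{S'}|\phi(S,S')|=O(1)$.

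The cells have length $O(1/k)$, and adjacent lengths differ by $O(k^{-2})$. Passing to a neighbour therefore changes $u_S(z)^{\pm1}$, $M$ and $M'$ by $O(k^{-2})$. Lemma 3 gives (7), with $R_S$ in place of $R_k$.

**Step 4.** Suppose that $\mathbb P(S_k)=e^{-o(k^2)}$ and $g_{S_k}\to g$ along a subsequence. Since $q\to1$, we obtain
$$(1-z)^2u_g+\frac{z^2}{u_g}=(1-M)^2-2z(1-z),\qquad M=\int g. \tag{12}$$
This holds in the upper half-plane, and by continuity on $\mathbb R\setminus[0,1]$.

We claim that $(1-M)^2=\gamma^2$. If $\beta=0$, all cells have length $(1+o(1))/(n+k)$, so $M=1/(1+\lambda)$, as required.

If $\beta\ne0$, let $L=e^{-\beta(1+\lambda)}$. At $z=1/(1-q^{N+1})$ every factor of $u_S$ equals $q^{-1}$. Hence $u_g=e^\beta$ at the point $1/(1-L)$, which lies outside $[0,1]$. Substituting in (12) gives
$$(1-M)^2=\Big(\frac{e^{-\beta/2}-Le^{\beta/2}}{1-L}\Big)^2=\gamma^2.$$

Lemma 4 and the double-angle formula now give
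$$g(y)=\frac2\pi\arccos\frac{\gamma}{2\sqrt{y(1-y)}}.$$
Finally, $f_S=g_S\circ\psi_k$, where $\psi_k$ is piecewise linear with $\psi_k(m/k)=y_m$. The functions $\psi_k$ and $\psi_k'$ converge uniformly to $y(t)$ and $y'(t)>0$. A change of variables shows that $f_{S_k}$ converges to $g\circ y$, which is (3). The bound follows by contradiction, exactly as in Step 4 of Section 4. ∎

**Remark (the whole surface).** The height function $\int_{-\infty}^y f_S$ changes by at most $1/k$ when $\ell$ increases by one. Applying Theorem 1 to a fine finite grid of cuts therefore gives uniform convergence of the whole rescaled surface, with deviation probability at most $e^{-ck^2}$.

Now take $q=1$ and $p=n$. Given the heights at time $n$, the first $n$ steps have the same law in the hexagon as in the free model. For any event $E$ concerning these steps, (10) gives
$$\mathbb P_{\rm free}(E)\le\sum_S\sqrt{\mathbb P(S)\,\mathbb P(E\mid S)}\le 2^{n+k}\sqrt{\mathbb P(E)}.$$
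So the free half-hexagon has the limit shape of half of the full hexagon. This recovers the limit shape theorem of [Pa].
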